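\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ltwo}{L^2(\mathbb{R}^d)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Directional concentration of generating systems]{Directional concentration of generating systems: there is no basis of curvelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An uncertainty principle is established for systems in $\ltwo$, $d$ even, whose elements are each concentrated near one point in space and near one line in frequency. It implies that $L^2(\R^2)$ has no orthonormal, Riesz or quasi-greedy basis of well localized curvelets, shearlets or other parabolic molecules. No lattice, group or multiresolution structure is assumed. The localization hypothesis is expressed by moments of order $p$, and the threshold is sharp: under parabolic scaling in the plane there is no Riesz basis when $p>4$, while an orthonormal basis is constructed for $p=4$.
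\end{abstract}

\keywords{Compactness, curvelet, Fredholm index, parabolic molecule, Riesz basis, shearlet, uncertainty principle.}

\maketitle

\section{Introduction}

The uncertainty principle limits the joint concentration of a function $f$ and of $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$. The elements of a basis obey further restrictions, because they have to fit together. The Balian--Low theorem is the best known example. Jaming and Powell \cite{JP} obtained such restrictions for systems with no group structure, by combining compactness with $\ell^r$ stability estimates. Gr\"ochenig and Malinnikova \cite{GM} proved that a Riesz basis of $\ltwo$ cannot have uniformly bounded centered time and frequency moments of order greater than $2d$. On the line, order $2$ is attained by a basis of Bourgain \cite{Bo}.

In one dimension there is a standard way around these theorems: each element is allowed two frequency peaks, at $\xi$ and $-\xi$. Smooth wavelet bases and Wilson bases are of this kind. In the plane, a function with two opposite peaks is a wave packet that oscillates in a single direction. Such packets make up the curvelet frames of Cand\`es and Donoho \cite{CD} and the shearlet frames of \cite{GL,KKL}. These systems give nearly optimal sparse approximations of functions with edges, which wavelets do not. Unlike wavelet bases, however, the standard constructions are redundant. The following question has accompanied the subject since its beginning:
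\begin{equation}\label{question}
\begin{array}{l}
\text{\sl Does $L^2(\R^2)$ have an orthonormal basis, or at least a Riesz basis,}\\
\text{\sl of well localized curvelets or shearlets?}
\end{array}
\end{equation}

The earlier results known to us concern particular constructions. Orthonormal systems of shearlet type exist if the generators are allowed to have discontinuous Fourier transforms, and hence poor spatial decay \cite{GLLWW}. Houska \cite{Ho} ruled out well behaved scaling functions for shearlet multiresolution analyses. Yin and Daubechies \cite{YD} found unavoidable discontinuities in a class of nonredundant directional filter banks. The orthonormal wave atoms of Demanet and Ying \cite{DY} have four frequency peaks, and their version with two peaks is a frame of redundancy two. The theorem of \cite{GM} concerns a single peak and a fixed scale, so it does not apply to \eqref{question}.

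This article answers \eqref{question} in the negative, for every construction with a modest amount of smoothness, decay and vanishing moments.

\subsection*{Overview and main results}
Section \ref{sec:back} collects background on stability, directional dispersions, molecules and the index of singular integral operators. Section \ref{sec:comp} uses compactness to count the elements of a system at a given scale.

The first main result is proven in Section \ref{sec:main}. Theorem \ref{thm:riesz} says that if $d$ is even and $\{e_n\}$ is a unit-norm Riesz basis of $\ltwo$, then
$$
\sum_n\frac{1}{(1+|y_n|)^p}\left(\int|x-y_n|^p|e_n(x)|^2\dd x+\int|\sin\angle(\xi,u_n)|^p|\widehat{e_n}(\xi)|^2\dd\xi\right)=\infty
$$
for every $p>0$ and every choice of points $y_n$ and directions $u_n$. Theorem \ref{thm:rs} is a version for conditional systems. Corollary \ref{cor:mol} deduces that no system of parabolic molecules of order $(3,3,4)$ is a Riesz basis or a quasi-greedy basis of $L^2(\R^2)$. Corollary \ref{cor:atoms} treats wave atoms with two peaks.

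The second main result, Theorem \ref{thm:sharp} in Section \ref{sec:sharp}, constructs an orthonormal basis at the critical moment order.

The strategy comes from \cite{JP}. Compactness bounds the number of elements in each phase space cell, and an $\ell^r$ estimate turns this count into a convergent series. In \cite{JP} the series contradicts a lower bound for one test function. Here it shows that a singular integral operator is diagonal up to a compact error, which contradicts its Fredholm index. The peaks $\pm\xi$ contribute to the index with opposite signs when $d=1$, but with equal signs when $d$ is even.

That diagonal operators carry no index is a basic principle of Brown--Douglas--Fillmore theory, and Lemma \ref{lem:cubes} is a quantitative form of Kasparov's lemma; see \cite{HR} for both. Topological obstructions to localization are also known for wavelets in the Hardy space \cite{Au} and for Wannier bases \cite{LT}. The construction in Section \ref{sec:sharp} adapts the perturbation device of \cite{Bo} and \cite[Section 5]{JP}.

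\section{Background}\label{sec:back}

All spaces are complex, and $\|\cdot\|$ is the $L^2$ norm. We write $a\lesssim b$ when $a\le Cb$ with a constant that does not depend on the element, the scale or the coefficients under consideration.

\subsection{Generating systems}
Let $1\le r\le2\le s<\infty$. A unit-norm system $\{e_n\}_{n=1}^\infty$ is \emph{$(r,s)$-stable} if there are $A,B>0$ such that, for all finitely supported sequences $c$,
\begin{equation}\label{stable}
A\|c\|_{\ell^s}\le\Big\|\sum_n c_ne_n\Big\|\le B\|c\|_{\ell^r}.
\end{equation}
A $(2,2)$-stable system is a \emph{Riesz sequence}, and a complete one is a \emph{Riesz basis}. Restricting to unit norms is harmless, since the norms in a Riesz basis are bounded above and below.

Every unit-norm Schauder basis of a Hilbert space is $(r,s)$-stable for some $r>1$ and $s<\infty$ \cite{GG}. A basis is \emph{quasi-greedy} if each expansion converges when its terms are arranged by decreasing size. A unit-norm quasi-greedy basis of a Hilbert space is $(r,s)$-stable for all $1\le r<2<s<\infty$ \cite{Wo}.

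\subsection{Directional dispersions and molecules}
For a unit vector $u$ and $\xi\ne0$ put $\theta(\xi,u)=|\sin\angle(\xi,u)|$. This depends only on the lines spanned by $\xi$ and $u$. If $\Pi(\xi)=\xi\xi^{T}/|\xi|^2\in\R^{d\times d}$, then in the Euclidean norm of $\R^{d\times d}$
\begin{equation}\label{proj}
|\Pi(\xi)-\Pi(u)|=\sqrt2\,\theta(\xi,u).
\end{equation}
For $p>0$ define the spatial and directional dispersions
$$
\Delta_p(f;y)=\Big(\int|x-y|^p|f(x)|^2\dd x\Big)^{1/2},\qquad
\Theta_p(f;u)=\Big(\int\theta(\xi,u)^p|\widehat f(\xi)|^2\dd\xi\Big)^{1/2}.
$$
Let $0<\gamma\le1/2$. A unit-norm system is \emph{$(p,\gamma)$-concentrated}, with scales $\lambda_n\ge1$, directions $u_n$ and positions $y_n$, if
\begin{equation}\label{conc}
\Delta_p(e_n;y_n)^2+\Theta_p(e_n;u_n)^2\lesssim\lambda_n^{-\gamma p}.
\end{equation}
Parabolic scaling corresponds to $\gamma=1/2$. By H\"older's inequality, \eqref{conc} for one value of $p$ implies it for all smaller values. One way to tie the scale to the size of the frequency is to require
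\begin{equation}\label{band}
\int_{|\xi|\le\lambda_n}|\widehat{e_n}(\xi)|^2\dd\xi\ge\frac12 .
\end{equation}

Fix $0<\alpha<1$, let $S_\lambda=\mathrm{diag}(\lambda,\lambda^\alpha,\dots,\lambda^\alpha)$, and write $\eta=(\eta_1,\eta')\in\R\times\R^{d-1}$. A system of \emph{$\alpha$-molecules of order $(L,M,N)$}, where $L$ is an integer, consists of functions
$$
e_n(x)=(\det S_{\lambda_n})^{1/2}\,g_n\big(S_{\lambda_n}R_n(x-y_n)\big).
$$
Here $\lambda_n\ge1$, the orthogonal matrix $R_n$ sends $u_n$ to the first coordinate vector, and
\begin{equation}\label{mol}
|\partial^\rho\widehat{g_n}(\eta)|\lesssim
\min\big\{1,\ \lambda_n^{-1}+|\eta_1|+\lambda_n^{\alpha-1}|\eta'|\big\}^M(1+|\eta|)^{-N},
\qquad|\rho|\le L.
\end{equation}
The parameters are arbitrary and the profile $g_n$ may vary with $n$. This is the definition of \cite{GK,GKKS}, except that we omit an additional decay factor in $\eta'$, which only enlarges the class. For $d=2$ and $\alpha=1/2$ these are the \emph{parabolic molecules}. It is shown in \cite{GK} that curvelets and smooth band-limited cone-adapted shearlets are parabolic molecules of every order. Compactly supported cone-adapted shearlets are parabolic molecules of any prescribed order, once the generators have enough smoothness and vanishing moments.

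\begin{lemma}\label{lem:mol}
Let $0<p<\min\{2L,2M,2N-d\}$. A unit-norm system of $\alpha$-molecules of order $(L,M,N)$ is $(p,\gamma)$-concentrated with $\gamma=\min\{\alpha,1-\alpha\}$. Moreover,
\begin{equation}\label{profile}
\sup_n\Big(\int|x|^p|g_n(x)|^2\dd x+\int|\eta|^p|\widehat{g_n}(\eta)|^2\dd\eta\Big)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{profile} follows from \eqref{mol} and Plancherel's theorem, since $p<2L$ and $p+d<2N$. As $|x|\le\lambda_n^{-\alpha}|S_{\lambda_n}R_nx|$, it gives $\Delta_p(e_n;y_n)^2\lesssim\lambda_n^{-\alpha p}$.

Write $\lambda=\lambda_n$ and $\varepsilon=\lambda^{\alpha-1}$, and substitute $\eta=S_\lambda^{-1}R_n\xi$. Then $|\widehat{e_n}(\xi)|^2\dd\xi=|\widehat{g_n}(\eta)|^2\dd\eta$, and
$$
\theta(\xi,u_n)=\frac{\varepsilon|\eta'|}{t},\qquad t=(\eta_1^2+\varepsilon^2|\eta'|^2)^{1/2}.
$$
Since $p<2M$, \eqref{mol} gives $|\widehat{g_n}(\eta)|^2\lesssim(\lambda^{-p}+t^p)(1+|\eta|)^{-2N}$. Using $\theta\le1$ and $\lambda^{-1}\le\varepsilon$, we obtain
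$$
\Theta_p(e_n;u_n)^2\lesssim\varepsilon^p\int(1+|\eta'|^p)(1+|\eta|)^{-2N}\dd\eta\lesssim\lambda^{-(1-\alpha)p}.\qedhere
$$
\end{proof}

\subsection{Singular integral operators and their index}
Let $d\ge2$. A \emph{directional multiplier} is a function $m=F\circ\Pi$ with $F\in C_c^\infty(\R^{d\times d})$. It is even, homogeneous of degree zero, and smooth away from the origin. We write $m(D)$ for the operator $f\mapsto(m\widehat f\,)^\vee$.

Given finitely many directional multipliers $m_k$, functions $\varphi_k\in C_c^\infty(\R^d)$ and $d\times d$ matrices $M_k$, put
\begin{equation}\label{symbol}
\sigma(x,\xi)=I+\sum_k\varphi_k(x)m_k(\xi)M_k,\qquad
T_\sigma=I+\sum_k m_k(D)\varphi_k\otimes M_k.
\end{equation}
The operator $T_\sigma$ acts on $\ltwo\otimes\C^d$. For a smooth map $\tau:\R^d\times S^{d-1}\to GL_d(\C)$ that equals $I$ for large $|x|$, set
$$
W(\tau)=\int_{\R^d\times S^{d-1}}\tr\big((\tau^{-1}\mathrm{d}\tau)^{2d-1}\big).
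$$
The integrand is the pullback of a closed form. Hence $W$ is invariant under homotopies that stay equal to $I$ outside a compact set. We use the Euclidean case of the Atiyah--Singer theorem \cite{AS}, see also \cite{Fe}, with $\ind=\dim\ker-\dim\operatorname{coker}$.

\begin{theorem}\label{thm:AS}
There is a constant $\kappa_d\ne0$ with the following property. If $\sigma$ in \eqref{symbol} is invertible at every point of $\R^d\times S^{d-1}$, then $T_\sigma$ is Fredholm and $\ind T_\sigma=\kappa_dW(\sigma)$.
\end{theorem}

The usual formulation concerns classical pseudodifferential operators of order zero that equal the identity outside a compact set, and $T_\sigma$ is a compact perturbation of such an operator. Indeed, cutting $m_k$ off near $\xi=0$ changes $m_k(D)\varphi_k$ by a Hilbert--Schmidt operator. So does multiplying it on the left by a cutoff equal to $1$ near the support of $\varphi_k$, because the kernel is $O(|x-y|^{-d})$ off the diagonal.

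The parity of $d$ is used only in the next lemma.

\begin{lemma}\label{lem:index}
Let $d$ be even. For every $\ell\ge0$ there is an everywhere invertible $\sigma$ of the form \eqref{symbol} with $\ind T_\sigma<-\ell$.
\end{lemma}

\begin{proof}
By Bott's theorem, $\pi_{2d-1}(U(d))\cong\Z$, and integration of $\tr((\tau^{-1}\mathrm{d}\tau)^{2d-1})$ over $S^{2d-1}$ is an injective homomorphism on this group; see \cite{BS}. For $d=2$ this integral is a multiple of the degree of a map $S^3\to SU(2)$.

Let $\iota(x,\xi)=(x,-\xi)$, and choose a small coordinate ball $U\subset\R^d\times S^{d-1}$ whose closure is disjoint from that of $\iota(U)$. Collapsing the complement of $U$ to a point, we find $w\neq 0$ and, for each $q\in\Z$, a smooth unitary-valued map $\tau_q$ with $\tau_q=I$ outside $U$ and $W(\tau_q)=qw$.

Let $\widetilde\tau_q$ equal $\tau_q$ on $U$, $\tau_q\circ\iota$ on $\iota(U)$, and $I$ elsewhere. It is even in $\xi$. Since $d$ is even, $\iota$ preserves orientation, and therefore $W(\widetilde\tau_q)=2qw$.

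The map $\Pi$ separates lines through the origin. By the Stone--Weierstrass theorem there is a $\sigma_q$ of the form \eqref{symbol} with $\sup\|\sigma_q-\widetilde\tau_q\|<1$. The segment joining these two maps consists of invertible maps. Hence $\ind T_{\sigma_q}=2q\kappa_dw$, and it remains to choose $q$ large and of the appropriate sign.
\end{proof}

\section{Compactness and directional concentration}\label{sec:comp}

The purpose of this section is to establish the counting estimate
\begin{equation}\label{count}
\#\{n:\ \lambda_n\le\Lambda,\ |y_n-y|\le1\}\lesssim\Lambda^d,
\qquad \Lambda\ge1,\ y\in\R^d.
\end{equation}
We use the Fourier form of the Kolmogorov--Riesz criterion \cite{Pe}. A bounded subset of $\ltwo$ is relatively compact if the $L^2$ tails of its elements, and those of their Fourier transforms, tend to zero uniformly. In particular, for $p,C>0$ the set
$$
\mathcal K_{p,C}=\Big\{f:\ \|f\|=1,\ \int|x|^p|f|^2\dd x+\int|\xi|^p|\widehat f|^2\dd\xi\le C\Big\}
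$$
is relatively compact. The next lemma applies the packing argument of \cite[Section 3]{JP} in anisotropic cells.

\begin{lemma}\label{lem:count1}
An $(r,s)$-stable system of $\alpha$-molecules of order $(L,M,N)$, with $L,M>0$ and $2N>d$, satisfies \eqref{count}.
\end{lemma}

\begin{proof}
Fix $p$ as in Lemma \ref{lem:mol}. Take an integer $j\ge0$, a point $y$, a unit vector $u$, and an orthogonal matrix $R$ sending $u$ to the first coordinate vector. Put $S=S_{2^j}$. Say that $n$ belongs to the cell $(j,u,y)$ if
$$
2^j\le\lambda_n<2^{j+1},\qquad|u_n-u|\le2^{-j(1-\alpha)},\qquad|SR(y_n-y)|\le1.
$$
The unitary operator $Vf(x)=(\det S)^{-1/2}f(y+R^{-1}S^{-1}x)$ satisfies
$$
Ve_n(x)=|\det G_n|^{1/2}g_n\big(G_n(x-z_n)\big),
$$
where $G_n=S_{\lambda_n}R_nR^{-1}S^{-1}$ and $z_n=SR(y_n-y)$.

Suppose that $n$ is in the cell. The first row of $R_nR^{-1}$ is $(Ru_n)^T$, so its entries after the first are at most $2^{-j(1-\alpha)}$ in modulus. It follows that all entries of $G_n$ are at most $2$ in modulus. Also $|\det G_n|\ge1$ and $|z_n|\le1$. Thus $G_n$, $G_n^{-1}$ and $z_n$ are uniformly bounded. By \eqref{profile}, $Ve_n$ lies in a set $\mathcal K_{p,C}$ that does not depend on the cell.

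By \eqref{stable}, distinct $Ve_n$ are at distance at least $A$ from each other. Since $\mathcal K_{p,C}$ has a finite cover by balls of radius $A/3$, the number of indices in a cell is uniformly bounded.

At level $j$, the sphere is covered by $O(2^{j(1-\alpha)(d-1)})$ caps of the above size. For each cap, a unit ball of positions is covered by $O(\det S)=O(2^{j(1+\alpha(d-1))})$ of the above ellipsoids. This makes $O(2^{jd})$ cells. Summing over $2^j\le\Lambda$ proves \eqref{count}.
\end{proof}

For Riesz sequences the molecular structure is not needed.

\begin{lemma}\label{lem:count2}
A $(p,\gamma)$-concentrated Riesz sequence that satisfies \eqref{band} also satisfies \eqref{count}.
\end{lemma}

\begin{proof}
Let $E$ be the ball of radius $\rho$ about $y$, and let $E'$ be the ball of radius $\Lambda$ about $0$. By \eqref{conc} we can fix $\rho$, independently of $y$ and $\Lambda$, so that $\|(1-\mathbf 1_E)e_n\|\le1/4$ whenever $|y_n-y|\le1$. Let $Q=\mathbf 1_{E'}(D)\mathbf 1_E$. For each $n$ counted in \eqref{count}, \eqref{band} gives $\|Qe_n\|\ge2^{-1/2}-1/4>1/4$. On the other hand, the operator $c\mapsto\sum c_ne_n$ has norm at most $B$, so
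$$
\sum_n\|Qe_n\|^2\le B^2\|Q\|_{HS}^2=B^2|E||E'|\lesssim\Lambda^d.\qedhere
$$
\end{proof}

\section{One position and one direction}\label{sec:main}

The first lemma says that a Lipschitz multiplier acts almost diagonally on a concentrated system.

\begin{lemma}\label{lem:cubes}
Let $\Phi:\R^d\to\R^k$ be measurable, and let $F:\R^k\to\C$ be bounded and Lipschitz. Suppose that $\{f_n\}\subset\ltwo$ satisfies the upper estimate in \eqref{stable}. Let $z_n\in\R^k$ and $\varepsilon_n^2=\int|\Phi-z_n|^p|f_n|^2$. Then, for every $\delta>0$ and every finitely supported $c$,
$$
\Big\|\sum_nc_n\big(F\circ\Phi-F(z_n)\big)f_n\Big\|
\le C\Big(\delta\|c\|_{\ell^r}+\delta^{-p/2}\sum_n|c_n|\varepsilon_n\Big),
$$
where $C$ depends only on $k$, $F$ and $B$.
\end{lemma}

\begin{proof}
Partition $\R^k$ into half-open cubes $Q$ of side $\delta$ with centers $z_Q$. Let $\chi_Q$ be the indicator function of $\Phi^{-1}(3Q)$, where $3Q$ is the concentric cube of side $3\delta$. For $z_n\in Q$ write
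$$
F\circ\Phi-F(z_n)=\chi_Q\big(F\circ\Phi-F(z_Q)\big)+(1-\chi_Q)\big(F\circ\Phi-F(z_Q)\big)+\big(F(z_Q)-F(z_n)\big).
$$
This splits the sum into three parts.

The first multiplier is $O(\delta)$, and at most $3^k$ of the $\chi_Q$ are nonzero at any point. Hence the squared norm of the first part is at most
$$
C\delta^2\sum_Q\Big\|\sum_{z_n\in Q}c_nf_n\Big\|^2
\le CB^2\delta^2\sum_Q\Big(\sum_{z_n\in Q}|c_n|^r\Big)^{2/r}
\le CB^2\delta^2\|c\|_{\ell^r}^2,
$$
because $r\le2$. Where $\chi_Q=0$ we have $|\Phi-z_n|\ge\delta$, so $\|(1-\chi_Q)f_n\|\le\delta^{-p/2}\varepsilon_n$. The triangle inequality then bounds the second part. The third part is a combination of the $f_n$ with coefficients $O(\delta|c_n|)$, so its norm is $O(\delta\|c\|_{\ell^r})$.
\end{proof}

Let $\{e_n\}$ be $(r,s)$-stable, and let positions $y_n$ and directions $u_n$ be given. For $\varphi\in C_c^\infty(\R^d)$ and a directional multiplier $m$, define linear maps on the span of the $e_n$ by
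\begin{equation}\label{K}
K_\varphi e_n=\big(\varphi-\varphi(y_n)\big)e_n,\qquad
K_{\varphi,m}e_n=\varphi(y_n)\big(m(D)-m(u_n)\big)e_n.
\end{equation}
Put $\omega_n=\Delta_p(e_n;y_n)+\Theta_p(e_n;u_n)$, and let $K$ denote either of these maps. Apply Lemma \ref{lem:cubes} to $\{e_n\}$ with $\Phi(x)=x$, and to $\{\widehat{e_n}\}$ with $\Phi=\Pi$, using \eqref{proj}. This gives, for all $\delta>0$,
\begin{equation}\label{near}
\Big\|K\sum_nc_ne_n\Big\|\lesssim\delta\|c\|_{\ell^r}+\delta^{-p/2}\sum_n|c_n|\omega_n.
\end{equation}
Choose $R\ge1$ so that $\varphi$ is supported in $\{|x|\le R\}$. If $|y_n|\ge2R$, then $\varphi(y_n)=0$ and $|x-y_n|\ge|y_n|/2$ on the support of $\varphi$. Therefore
\begin{equation}\label{far}
\|Ke_n\|\lesssim|y_n|^{-p/2}\omega_n\qquad\text{for }|y_n|\ge2R.
\end{equation}

\begin{proposition}\label{prop:index}
Let $d$ be even, and let $H$ be the closed span of $\{e_n\}$. If all the maps \eqref{K} extend to compact operators $H\to\ltwo$, then $H$ has infinite codimension.
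\end{proposition}

\begin{proof}
Suppose that $H$ has finite codimension $\ell$, and let $P$ be the orthogonal projection onto $H$. By Lemma \ref{lem:index}, there is an invertible symbol $\sigma$ as in \eqref{symbol} with $\ind T_\sigma<-d\ell$. The operator
$$
T=T_\sigma-\sum_k\big(m_k(D)K_{\varphi_k}+K_{\varphi_k,m_k}\big)P\otimes M_k
$$
is a compact perturbation of $T_\sigma$. So it is Fredholm, with the same index.

By \eqref{K}, $T(e_n\otimes v)=e_n\otimes\sigma(y_n,u_n)v$ for every $v\in\C^d$. The matrices $\sigma(y_n,u_n)$ are invertible and the range of $T$ is closed, so this range contains $H\otimes\C^d$. The cokernel of $T$ thus has dimension at most $d\ell$. Hence $\ind T\ge-d\ell$, a contradiction.
\end{proof}

We can now prove the uncertainty principle for Riesz bases.

\begin{theorem}\label{thm:riesz}
Let $d$ be even and $p>0$. Let $\{e_n\}$ be a unit-norm Riesz basis of $\ltwo$ or of a closed subspace of finite codimension. Then, for all points $y_n$ and unit vectors $u_n$,
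$$
\sum_{n=1}^\infty\frac{\Delta_p(e_n;y_n)^2+\Theta_p(e_n;u_n)^2}{(1+|y_n|)^p}=\infty.
$$
\end{theorem}

\begin{proof}
Suppose that the series converges, and let $K$ be one of the maps \eqref{K}. By \eqref{stable} we may regard $K$ as a map on finitely supported sequences with the $\ell^2$ norm. Its restriction to the indices with $|y_n|\ge2R$ is Hilbert--Schmidt, by \eqref{far}.

Over the remaining indices $\sum\omega_n^2<\infty$. Given $\delta>0$, discard finitely many of them so that the rest satisfy $\sum\omega_n^2\le\delta^{p+2}$. By \eqref{near} and the Cauchy--Schwarz inequality, the restriction of $K$ to the rest has norm $O(\delta)$. Thus $K$ extends to a norm limit of finite rank operators. This contradicts Proposition \ref{prop:index}.
\end{proof}

When the scales can be counted, the Riesz hypothesis can be relaxed.

\begin{theorem}\label{thm:rs}
Let $d$ be even, and suppose that
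\begin{equation}\label{exponents}
p\left(\gamma-d\Big(\frac1r-\frac1s\Big)\right)>2d\Big(1-\frac1s\Big).
\end{equation}
If $\{e_n\}$ is $(r,s)$-stable, is $(p,\gamma)$-concentrated, and satisfies \eqref{count}, then its closed span has infinite codimension in $\ltwo$.
\end{theorem}

\begin{proof}
Let $K$ be one of the maps \eqref{K}. Split the indices with $2^j\le\lambda_n<2^{j+1}$ into the sets $J_{j,0}$, where $|y_n|<2R$, and $J_{j,k}$, $k\ge1$, where $2^kR\le|y_n|<2^{k+1}R$. By \eqref{count} and \eqref{conc},
$$
\#J_{j,k}\lesssim2^{(j+k)d},\qquad\omega_n\lesssim2^{-j\gamma p/2}\quad\text{for } n\in J_{j,k}.
$$
For a finite sum $f=\sum c_ne_n$, put $K_{j,k}f=\sum_{n\in J_{j,k}}c_nKe_n$. Since $\|c\|_{\ell^s}\le A^{-1}\|f\|$, each $K_{j,k}$ extends to a finite rank operator on the closed span. By Proposition \ref{prop:index}, it suffices to show that $\sum_{j,k}\|K_{j,k}\|<\infty$.

By \eqref{exponents} we can choose $\beta$ with
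$$
d\Big(\frac1r-\frac1s\Big)<\beta<\gamma-\frac{2d}{p}\Big(1-\frac1s\Big).
$$
Apply \eqref{near} with $\delta=2^{-j\beta}$, followed by H\"older's inequality on $J_{j,0}$. This gives
$$
\|K_{j,0}\|\lesssim2^{-j\beta+jd(1/r-1/s)}+2^{-j(\gamma-\beta)p/2+jd(1-1/s)},
$$
which is summable in $j$. For $k\ge1$, \eqref{far} and H\"older's inequality give
$$
\|K_{j,k}\|\lesssim2^{(j+k)d(1-1/s)}\,2^{-(j\gamma+k)p/2}.
$$
This is summable in $j$ and $k$, because $p/2\ge\gamma p/2>d(1-1/s)$.
\end{proof}

For $r=s=2$, condition \eqref{exponents} reads $\gamma p>d$. The first of the following corollaries answers \eqref{question}.

\begin{corollary}\label{cor:mol}
Let $d$ be even, $0<\alpha<1$ and $\gamma=\min\{\alpha,1-\alpha\}$. Suppose that $\min\{2L,2M,2N-d\}>d/\gamma$. Then no unit-norm system of $\alpha$-molecules of order $(L,M,N)$ is a Riesz basis or a quasi-greedy basis of $\ltwo$.

In particular, $L^2(\R^2)$ has no orthonormal, Riesz or quasi-greedy basis of parabolic molecules of order $(3,3,4)$.
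\end{corollary}

\begin{proof}
Choose $p$ with $d/\gamma<p<\min\{2L,2M,2N-d\}$, and then $r<2<s$ so close to $2$ that \eqref{exponents} holds. A basis of either kind is $(r,s)$-stable. Lemmas \ref{lem:mol} and \ref{lem:count1} supply the other hypotheses of Theorem \ref{thm:rs}, which contradicts completeness.
\end{proof}

The same proof excludes every complete $(r,s)$-stable system of parabolic molecules of sufficiently high order in the plane, provided that $1/r-1/s<1/4$.

\begin{corollary}\label{cor:band}
If $d$ is even and $\gamma p>d$, then no $(p,\gamma)$-concentrated system satisfying \eqref{band} is a Riesz basis of $\ltwo$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:count2} with Theorem \ref{thm:rs} for $r=s=2$.
\end{proof}

\begin{corollary}\label{cor:atoms}
Let $d$ be even and $p>2d$. There is no unit-norm Riesz basis of $\ltwo$ for which there are $y_n,\xi_n\in\R^d$ such that, with $\mu_n=1+|\xi_n|$,
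$$
\int|x-y_n|^p|e_n|^2\dd x\lesssim\mu_n^{-p/2},\qquad
\int\min_{\pm}|\xi\pm\xi_n|^p\,|\widehat{e_n}|^2\dd\xi\lesssim\mu_n^{p/2}.
$$
In particular, $L^2(\R^2)$ has no Riesz basis of wave atoms with two peaks.
\end{corollary}

\begin{proof}
If $|\xi_n|\ge1$, take $u_n=\xi_n/|\xi_n|$. The distance from $\xi_n$ to the line $\R\xi$ equals $|\xi_n|\theta(\xi,u_n)$, so
\begin{equation}\label{angle}
\theta(\xi,u_n)\le|\xi\pm\xi_n|/|\xi_n|.
\end{equation}
If $|\xi_n|<1$, take any $u_n$ and use $\theta\le1$. Then \eqref{conc} holds with $\gamma=1/2$ and $\lambda_n=C\mu_n$. For $C$ large, \eqref{band} follows from Chebyshev's inequality. Now apply Corollary \ref{cor:band}.
\end{proof}

\section{Orthonormal bases and critical localization}\label{sec:sharp}

This section shows that the condition $\gamma p>d$ in Corollary \ref{cor:band} cannot be weakened. Throughout, $0<\gamma\le1/2$ and $p=d/\gamma$. The building blocks are the following incomplete families.

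\begin{example}\label{ex:packets}
\rm Fix $g$ with $\widehat g\in C_c^\infty((-1,1)^d)$ and $\sum_{k\in\Z^d}|\widehat g(\xi+k)|^2=1$, so that the integer translates of $g$ are orthonormal. For large $\lambda$ put $h=\lambda^{-\gamma}$. Let $\mathcal B_\lambda$ consist of the functions
$$
b(x)=h^{-d/2}e^{2\pi i\nu\cdot x/h}g(x/h-k),
$$
where $k\in\Z^d$, $|k|\le1/h$, $\nu\in2\Z^d$ and $\lambda h\le|\nu|\le2\lambda h$. Different values of $\nu$ give disjoint spectra, so $\mathcal B_\lambda$ is orthonormal. Its cardinality $N_\lambda$ is comparable to $\lambda^d$, and its spectra lie in $\{\lambda/2\le|\xi|\le3\lambda\}$.

Put $y_b=hk$ and $u_b=\nu/|\nu|$. As in \eqref{angle}, on the spectrum of $b$ we have $\theta(\xi,u_b)\le\sqrt d\,\lambda^{\gamma-1}\le\sqrt d\,h$. Hence
\begin{equation}\label{packet}
\Delta_p(b;y_b)+\Theta_p(b;u_b)\lesssim h^{p/2}=\lambda^{-d/2}.
\end{equation}
Write $\|f\|_*=\|(1+|x|)^{p/2}f\|$ and $w_\lambda=N_\lambda^{-1/2}\sum_{b\in\mathcal B_\lambda}b$. Then $\|w_\lambda\|=1$ and
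\begin{equation}\label{average}
\|w_\lambda\|_*\lesssim1.
\end{equation}
Indeed, the region $|x|\le2$ contributes at most $3^{p/2}$. For $|x|>2$ we have $1+|x|\le3|x-y_b|$. By \eqref{packet} and the triangle inequality, that region contributes $O(N_\lambda^{1/2}\lambda^{-d/2})=O(1)$.
\end{example}

As in \cite{Bo,JP}, we complete the system by adding a small multiple of a missing vector to each element of a new block. Spreading the addition over several scales keeps the constants uniform.

\begin{theorem}\label{thm:sharp}
For every $d\ge1$ and $0<\gamma\le1/2$, there is a $(d/\gamma,\gamma)$-concentrated orthonormal basis of $\ltwo$ that satisfies \eqref{band}.

Consequently, for even $d$ and any $q>0$, a $(q,\gamma)$-concentrated Riesz basis satisfying \eqref{band} exists if and only if $\gamma q\le d$.
\end{theorem}

\begin{proof}
Let $\mathcal S_c$ be the space of Schwartz functions with compactly supported Fourier transform. Take a sequence $\{f_j\}\subset\mathcal S_c$ that is dense in $\ltwo$. Suppose that a finite, possibly empty, orthonormal family in $\mathcal S_c$ has been constructed, and that its span contains $f_1,\dots,f_{j-1}$. If the span contains $f_j$, pass to the next index. Otherwise let $v\in\mathcal S_c$ be the normalized component of $f_j$ orthogonal to the span.

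Choose an integer $\ell\ge\|v\|_*^2$. Then choose large numbers $t_1,\dots,t_\ell$ such that the annuli $\{t_i/2\le|\xi|\le3t_i\}$ are disjoint from each other, from the spectrum of $v$, and from the spectra of the functions already constructed. Put $w=\ell^{-1/2}\sum_iw_{t_i}$, and define
$$
e_b=b+(\ell N_{t_i})^{-1/2}(v-w),\qquad b\in\mathcal B_{t_i},\quad1\le i\le\ell.
$$
On the span of these $b$, the map $f\mapsto f+\langle f,w\rangle(v-w)$ fixes the vectors orthogonal to $w$ and sends $w$ to $v$. It is an isometry, because $v$ is a unit vector orthogonal to that span. It sends $b$ to $e_b$. So the $e_b$ are orthonormal, they are orthogonal to the earlier functions, and their span contains $v$. Adjoin them to the family. Continuing in this way produces an orthonormal basis.

Give $e_b$ the position $y_b$, the direction $u_b$ and the scale $3t_i$. By \eqref{average} and the choice of $\ell$, we have $\|v-w\|_*\lesssim\ell^{1/2}$. Since $|x-y_b|\le1+|x|$ and $\theta\le1$, \eqref{packet} gives
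$$
\Delta_p(e_b;y_b)+\Theta_p(e_b;u_b)\lesssim t_i^{-d/2}+(\ell N_{t_i})^{-1/2}\|v-w\|_*\lesssim t_i^{-d/2}.
$$
The constants do not depend on $j$, so this is \eqref{conc} with $\gamma p=d$. Finally, $\|e_b-b\|\le1/4$ when $t_i$ is large. The part of $\widehat{e_b}$ in $\{|\xi|\le3t_i\}$ then has norm at least $3/4$, which gives \eqref{band}.

The last assertion follows from this construction, H\"older's inequality and Corollary \ref{cor:band}.
\end{proof}

The sharpness in Theorem \ref{thm:sharp} concerns the moment condition \eqref{conc}. We do not claim that the order $(3,3,4)$ in Corollary \ref{cor:mol} is the smallest possible.

Two cases are not decided here. The first is odd $d\ge3$, where the two peaks cancel in the proof of Lemma \ref{lem:index}. Some restriction on $d$ is necessary, since for $d=1$ the inhomogeneous Meyer wavelet basis is $(p,1/2)$-concentrated for every $p$. The second is that of Schauder bases of parabolic molecules so conditional that \eqref{stable} holds only with $1/r-1/s\ge1/4$.

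\end{document}
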